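\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Norm-Euclidean complex cubic fields]{Shortening the classification of norm-Euclidean complex cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof that a norm-Euclidean complex cubic field has
$|d_K|\le23951$. This replaces the bound $170520$ of Cassels and van der Linden
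in the proof, by Bagger, Booker and Trudgian, that there are exactly $58$ such
fields. More than six sevenths of their discriminant range then needs no
computation. The simplification is partial: for $1600<|d_K|\le23951$ we still
rely on their certificates.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $K$ be a complex cubic field, with ring of integers $\OO$ and discriminant
$d_K<0$. A complex embedding and the real embedding give a map
$\xi\mapsto(\xi_\C,\xi_\R)$, by which we regard $K$ as a subring of
$\C\times\R$. Then $\OO$ is a lattice of covolume $\sqrt{|d_K|}/2$, and the norm
is the restriction of $\Norm(w,z)=|w|^2z$. Put
\[
   M(K,\xi)=\inf_{\gamma\in\OO}|\Norm(\xi-\gamma)|\quad(\xi\in\C\times\R),
   \qquad M(K)=\sup_{\xi\in K}M(K,\xi).
\]
The field is \emph{norm-Euclidean} when $M(K,\xi)<1$ for all $\xi\in K$, and in
that case $M(K)\le1$.

The finiteness of the set of such fields is due to Davenport~\cite{Dav}.
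Cassels~\cite{Cas} showed that $M(K)\ge\sqrt{|d_K|}/420$, and van der
Linden~\cite[Thm.~5.19]{vdL} refined the resulting discriminant bound to
$|d_K|\le170520$. Cavallar and Lemmermeyer~\cite{CL1,CL2} settled the range
$|d_K|\le1600$, where they found $58$ norm-Euclidean fields. Recently Bagger,
Booker and Trudgian~\cite{BBT} treated by computer all $17283$ fields of class
number one up to van der Linden's bound, and so obtained the classification.

\begin{thm}[Bagger--Booker--Trudgian]\label{thm:main}
The norm-Euclidean complex cubic fields are exactly those whose discriminant is
among the $58$ values in \cite{CL2}. The largest of these in absolute value is
$-876$.
\end{thm}

Our contribution is the following bound. Its proof uses only elementary geometry
and the existence of a unit of infinite order.

\begin{thm}\label{thm:bound}
Every complex cubic field satisfies
\[
   M(K)\ge\frac{21}{3250}\sqrt{|d_K|}>\frac{\sqrt{|d_K|}}{155}.
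\]
In particular, if $K$ is norm-Euclidean then $|d_K|\le23951$.
\end{thm}

Theorem~\ref{thm:bound} removes two things from the proof of
Theorem~\ref{thm:main}. The first is the appeal to Cassels and van der Linden.
The second is all computation for $23951<|d_K|\le170520$: the enumeration of the
fields, their class numbers and units, and the search for and verification of
certificates. In particular it disposes of the extreme case $d_K=-152135$ of
\cite{BBT}, whose certificate has a modulus with a $221$-digit norm.

We have not succeeded in removing the computation of \cite{BBT} altogether.
Independently of that paper, we obtain Theorem~\ref{thm:main} only for
discriminants outside the range
\begin{equation}\label{eq:window}
   1600<|d_K|\le23951 .
\end{equation}
Inside this range we quote its certificates, which we have not re-verified.

\begin{rem}\label{rem:credit}
Building a point far from a lattice one scale at a time is the method of
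Davenport and Cassels. In geometric terms, at each scale they keep the point away
from a family of parallel lattice planes. Einsiedler and Tseng~\cite{ET} use
lattice hyperplanes in a similar way, within Schmidt's game, and observe that
these are not needed while the lattice stays uniformly discrete. Our gain comes
from treating lattice points, lines and planes on an equal footing: at each scale
we avoid whichever of them are well separated. The choice is made by
Lemma~\ref{lem:subspace}, a standard Gram--Schmidt argument from reduction
theory, and it requires no division into cases.
\end{rem}

In Section~\ref{sec:geometry} we construct a point of $\C\times\R$ that is far,
in norm, from a given lattice. In Section~\ref{sec:unit} we move this point into
$K$ and prove Theorem~\ref{thm:bound}. Section~\ref{sec:results} states the
computations that we quote and deduces Theorem~\ref{thm:main}.

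\subsection*{AI usage}
This note was written by an AI system. No program was run for it, and every
calculation in Sections~\ref{sec:geometry} and~\ref{sec:unit} can be checked by
hand.

\section{The method: separating subspaces}\label{sec:geometry}

We call the direction of $e=(0,1)\in\C\times\R$ \emph{vertical}. A lattice in
$\C\times\R$ is \emph{oblique} if $e$ does not lie in the real span of any two of
its vectors. This section proves the following.

\begin{prop}\label{prop:lattice}
Let $\Lambda\subset\C\times\R$ be an oblique lattice of covolume at least
$1625/21$. Then some $x\in\C\times\R$ satisfies $|\Norm(x-v)|\ge1$ for all
$v\in\Lambda$.
\end{prop}

We cover the region $|\Norm|<1$ by the bounded open sets
\[
   G(S,T)=\bigl\{(w,z): |w|^2<1/S,\ |z|<T,\ |w|^2|z|<1\bigr\}
   \qquad(0<S\le T).
\]
If $|w|^2|z|<1$ and $|z|\ge T$, then $|w|^2<1/T$. Hence
\begin{equation}\label{eq:glue}
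   G(S,T')\subseteq G(S,T)\cup G(T,T')\qquad(S\le T\le T').
\end{equation}
The plan is to enclose the lattice translates of each piece in disjoint tubes,
and to pass between the tubes along a vertical line.

\subsection{Choosing the subspace}
Give $\C\times\R$ the Euclidean length defined by
\begin{equation}\label{eq:metric}
   \|(w,z)\|^2=\frac{21}{25}|w|^2+\Bigl(\frac{8z}{65}\Bigr)^2 .
\end{equation}
Volumes for this metric are $\frac{21}{25}\cdot\frac{8}{65}$ times the usual
ones. A lattice as in Proposition~\ref{prop:lattice} therefore has covolume at
least $8$ for~\eqref{eq:metric}. For a linear subspace $U$, let
\[
   p_U(x)=\min_{u\in U}\|x-u\| .
\]
This is a seminorm, and $p_U(x)\le\|x\|$.

\begin{lem}\label{lem:subspace}
Let $\Lambda$ be as in Proposition~\ref{prop:lattice}. There is a linear subspace
$U$, not containing $e$, such that every $v\in\Lambda$ has $p_U(v)=0$ or
$p_U(v)\ge2$.
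\end{lem}

\begin{proof}
Start with $U=\{0\}$. As long as some $v\in\Lambda$ has $0<p_U(v)<2$, replace $U$
by $U+\R v$. Three such steps would produce three lattice vectors spanning a
parallelepiped whose volume, for \eqref{eq:metric}, lies strictly between $0$
and~$8$. This is impossible, as that volume is an integer multiple of the
covolume. So the process stops with $U$ spanned by at most two lattice vectors,
and $e\notin U$ because $\Lambda$ is oblique.
\end{proof}

\subsection{Fitting a piece inside a tube}
The closer $U$ is to containing $e$, the longer a vertical line can stay in the
tube $p_U<1$. The next lemma shows that the tube then contains a correspondingly
taller piece of the region $|\Norm|<1$. The constants in \eqref{eq:metric} were
chosen to make this lemma hold.

\begin{lem}\label{lem:tube}
Let $U$ be a linear subspace not containing $e$. Write $p=p_U$, and define $k$ by
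\begin{equation}\label{eq:k}
   \frac1{p(e)}=\frac94(k-1).
\end{equation}
Then $k>4$, and $p(g+se)<1$ whenever $g\in G(1,k)$ and $|s|\le\frac94$.
\end{lem}

\begin{proof}
From $p(e)\le\|e\|=8/65$ we get $k\ge83/18>4$. Put $t=\sqrt k>2$. Each point
$g+se=(w,z)$ satisfies
\[
   |w|\le1,\qquad |z|\le\min\{t^2,|w|^{-2}\}+\tfrac94 .
\]
Since $r\mapsto r^{-2}$ is convex on $[1/t,1]$, such a point lies in the convex
hull of the four circles
\[
   |w|=1,\ \ z=\pm\tfrac{13}4
   \qquad\text{and}\qquad
   |w|=1/t,\ \ z=\pm\bigl(t^2+\tfrac94\bigr).
\]
The points $g+se$ form an open set, and an open subset of $\{p\le1\}$ lies in
$\{p<1\}$ by homogeneity. It thus suffices to show that $p\le1$ on these circles.
As $p(-x)=p(x)$, we may take the upper signs.

If $|w|=1$, then
$p(w,\frac{13}4)^2\le\|(w,\frac{13}4)\|^2=\frac{21}{25}+\frac4{25}=1$.

If $|w|=1/t$, write
\[
   \Bigl(w,\,t^2+\frac94\Bigr)
   =\Bigl(w,\frac{39}{4t}\Bigr)+\frac{4t^3+9t-39}{4t}\,e .
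\]
The first vector on the right has length $\sqrt{57}/(5t)$, which is less than
$68/(45t)$ because $81\cdot57=4617<4624=68^2$. The coefficient of $e$ is positive
for $t>2$. The triangle inequality and \eqref{eq:k} give
\[
   p\Bigl(w,\,t^2+\frac94\Bigr)
   \le\frac{68}{45t}+\frac{4t^3+9t-39}{9t(t^2-1)}
   =1-\frac{25t^3-68t^2-90t+263}{45t(t^2-1)} .
\]
The last numerator is positive for $t>2$, since
\[
   27\,(25t^3-68t^2-90t+263)=(3t-7)^2(75t+146)+(27t-53). \qedhere
\]
\end{proof}

\subsection{Assembling the scales}
Call a set $X\subseteq\C\times\R$ \emph{$T$-dense} if it meets the vertical
segment $\{c+se:|s|\le\frac94T\}$ for every $c\in\C\times\R$.

\begin{lem}\label{lem:step}
Let $\Lambda$ be as in Proposition~\ref{prop:lattice}, and let $X$ be $T$-dense.
Then there is $T'>4T$ for which $X\setminus\bigl(\Lambda+G(T,T')\bigr)$ is
$T'$-dense.
\end{lem}

\begin{proof}
The map $(w,z)\mapsto(T^{1/2}w,z/T)$ preserves covolume and obliqueness. For
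every $k\ge1$ it carries $G(T,kT)$ onto $G(1,k)$, and a set is $kT$-dense exactly
when its image is $k$-dense. We may therefore assume that $T=1$. Take $U$ from
Lemma~\ref{lem:subspace}, and let $p$ and $k$ be as in Lemma~\ref{lem:tube}. We
show that $T'=k$ works.

By the choice of $U$, any two of the open tubes
\[
   B_v=\{y:p(y-v)<1\}\qquad(v\in\Lambda)
\]
are equal or disjoint. Given $c\in\C\times\R$, consider the segment
$J=\{c+se:|s|\le1/p(e)\}$. The difference of its endpoints has $p=2$, so no
single tube contains $J$. Since $J$ is connected, it has a point $y$ lying in no
tube at all.

As $X$ is $1$-dense, it contains a point $x=y-se$ with $|s|\le\frac94$. If
$x-v\in G(1,k)$ for some $v\in\Lambda$, then Lemma~\ref{lem:tube} would give
$y\in B_v$. Hence $x\notin\Lambda+G(1,k)$. Finally $x=c+s'e$ with
$|s'|\le1/p(e)+\frac94=\frac94k$, by \eqref{eq:k}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
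Fix an integer $n\ge1$. The whole space is $T_0$-dense for $T_0=1/n$. Repeated
use of Lemma~\ref{lem:step} and \eqref{eq:glue} gives numbers $T_j>4T_{j-1}$ such
that the complement of $\Lambda+G(T_0,T_j)$ is $T_j$-dense, and hence non-empty.
Once $T_j\ge n$, this shows that $\Lambda+G(1/n,n)\ne\C\times\R$.

The images of the sets $G(1/n,n)$ in the torus $(\C\times\R)/\Lambda$ thus form
an increasing sequence of proper open subsets. By compactness they do not cover
the torus. Since $\bigcup_nG(1/n,n)=\{|\Norm|<1\}$, any uncovered point has the
required property.
\end{proof}

\section{The unit action and the discriminant bound}\label{sec:unit}

The point just constructed need not lie in $K$. It is known that this makes no
difference in unit rank one; see Barnes and Swinnerton-Dyer~\cite{BSD} for real
quadratic fields, and van der Linden~\cite{vdL}. For completeness we include a
proof, which is the usual closing argument for a hyperbolic automorphism of a
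torus.

\begin{lem}\label{lem:close}
For every $\eta\in\C\times\R$ we have $M(K)\ge M(K,\eta)$.
\end{lem}

\begin{proof}
Put $m=M(K,\eta)$ and let $\delta>0$. By Dirichlet's theorem there is a unit
$\eps$ with $\eps_\R\ge4$. Since $(\C\times\R)/\OO$ is compact, there are
integers $i<j$ with
\[
   \eps^j\eta-\eps^i\eta=\alpha+\sigma,\qquad
   \alpha\in\OO,\quad|\sigma_\C|,|\sigma_\R|\le\delta/2 .
\]
Replace $\eta$ by $\eps^i\eta$, which does not change $m$, and set
\[
   u=\eps^{j-i},\qquad \xi=\frac{\alpha}{u-1}\in K,\qquad
   \tau=\eta-\xi=\frac{\sigma}{u-1}.
\]
We have $u_\R\ge4$ and $|u_\C|=u_\R^{-1/2}\le\frac12$, so
$|\tau_\C|\le\delta$ and $|\tau_\R|\le\delta/u_\R$. We claim that
\begin{equation}\label{eq:close}
   m\le(1+\delta)^2\bigl(|\Norm x|+\delta\bigr)\qquad(x\in\xi+\OO).
\end{equation}
For any such $x$ we have $x+\tau\in\eta+\OO$, and so $m\le|\Norm(x+\tau)|$. If
$x=0$, this gives $m\le\delta^3$, and \eqref{eq:close} holds. If $x\ne0$, then
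$x_\C\ne0$ because $x\in K$. Multiplication by $u$ preserves the norm and
permutes $\xi+\OO$, since $u\xi=\xi+\alpha$. We may therefore assume that
$1\le|x_\C|^2<u_\R$. Then
\[
   m\le\bigl(|x_\C|+\delta\bigr)^2\Bigl(|x_\R|+\frac{\delta}{u_\R}\Bigr)
    \le(1+\delta)^2\Bigl(|\Norm x|+\delta\,\frac{|x_\C|^2}{u_\R}\Bigr),
\]
which proves \eqref{eq:close}. Thus
$M(K)\ge M(K,\xi)\ge m(1+\delta)^{-2}-\delta$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We first check that $\OO$ is oblique. Given $\alpha,\beta\in\OO$, there is a
non-zero $\lambda\in K$ with $\Tr(\lambda\alpha)=\Tr(\lambda\beta)=0$, because
$[K:\Q]=3$. The real linear form
\[
   (w,z)\longmapsto2\operatorname{Re}(\lambda_\C w)+\lambda_\R z
\]
vanishes at $\alpha$ and $\beta$, but takes the value $\lambda_\R\ne0$ at $e$.

Now let $m=21\sqrt{|d_K|}/3250$. The lattice $m^{-1/3}\OO$ is oblique and has
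covolume $\sqrt{|d_K|}/(2m)=1625/21$. Let $x$ be the point that
Proposition~\ref{prop:lattice} supplies for it. Since $\Norm$ is homogeneous of
degree three, $M(K,m^{1/3}x)\ge m$, and so $M(K)\ge m$ by Lemma~\ref{lem:close}.
If $K$ is norm-Euclidean, then $m\le1$, that is,
\[
   |d_K|\le\Bigl(\frac{3250}{21}\Bigr)^2=23951+\frac{109}{441}. \qedhere
\]
\end{proof}

\section{Computational input and the classification}\label{sec:results}

For the remaining fields we quote two machine computations. Neither is reproved
here.

\begin{enumerate}
\item[(A)] (Cavallar and Lemmermeyer \cite{CL1,CL2}.) A complex cubic field with
$|d_K|\le1600$ is norm-Euclidean if and only if $d_K$ is one of the $58$ values
in \cite{CL2}, of which the largest in absolute value is $-876$.
\item[(B)] (Bagger, Booker and Trudgian \cite[\S7]{BBT}.) Every complex cubic
field of class number one in the range \eqref{eq:window} contains an element
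$\xi$ with $M(K,\xi)\ge1$.
\end{enumerate}

Statement (B) is the part of the certificate set of \cite{BBT} that lies in the
range \eqref{eq:window}. It rests on their verifier and on the completeness of
their field table in that range.

\begin{proof}[Proof of Theorem~\ref{thm:main}, using {\rm(A)} and {\rm(B)}]
The $58$ listed fields are norm-Euclidean by (A). Conversely, let $K$ be
norm-Euclidean. Theorem~\ref{thm:bound} gives $|d_K|\le23951$. Every ideal of a
Euclidean ring is principal, so $K$ has class number one, and (B) excludes the
range \eqref{eq:window}. Hence $|d_K|\le1600$, and $K$ is on the list by (A).
\end{proof}

\begin{rem}
An inequality $M(K)\ge\sqrt{|d_K|}/C$ with $C\le40$ would make (B) unnecessary.
Theorem~\ref{thm:bound} has $C=154.76\ldots$, against van der Linden's
$412.9\ldots$. Any $C$ valid for all complex cubic fields is at least
$\sqrt{876}>29$, because the field of discriminant $-876$ is norm-Euclidean. A
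bound of this shape would therefore have to be close to optimal in order to
replace (B).
\end{rem}

\end{document}
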